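\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\dist}{dist}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Spider{\mathbb{S}}
\newcommand\Id{\mathbf{1}}

\begin{document}

\title[Dendroid Automata and Amenability for Entire Maps]{Dendroid Automata and Amenability for Entire Maps: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinke proved that the iterated monodromy group of a post-singularly finite entire function is generated by a dendroid automaton, and that it is amenable exactly when the monodromy group is amenable. We give short proofs of both results. Periodic spiders are obtained from one estimate on hyperbolic lengths. An invariant mean is built directly from invariant means on the finite levels, so that neither recurrence nor groupoids of germs are needed.
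\end{abstract}

\maketitle

\section{Introduction}
The iterated monodromy group of a post-critically finite polynomial is generated by a dendroid automaton \cite{Nek09}. Such automata have bounded activity, and so the group is amenable \cite{BKN}. Reinke \cite{Rei22} carried these results over to transcendental entire functions, for which the alphabet is infinite. The purpose of this paper is to give simpler proofs of his two main theorems. The first describes the group.

\begin{theorem}[Structure theorem]\label{thm:structure}
For every post-singularly finite entire function $f$, the group $\IMG(f)$ is the self-similar group generated by a finite dendroid automaton. The alphabet is a fiber of an iterate of $f$, and is infinite if $f$ is transcendental. Every element of the group has bounded activity.
\end{theorem}

The second decides when it is amenable.

\begin{theorem}[Amenability theorem]\label{thm:amenable}
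A post-singularly finite entire function has amenable iterated monodromy group if and only if it has amenable monodromy group.
\end{theorem}

We keep the way in which \cite{Nek09,Rei22} read off an automaton from a spider and its pullback, and we include a proof of this step. We replace the two substantial parts of the argument.

The first part is the existence of a periodic spider. In \cite{Rei22}, repelling, superattracting and preperiodic points are treated separately. That proof uses the classification of periodic points, the existence of infinitely many of them, B\"ottcher coordinates, the landing of internal rays, and a theorem of Mihaljevi\'c-Brandt \cite{MB}. The construction in \cite{PPRS} rests on the landing theory of filaments. Drach and Dudko \cite[Theorem~11.4]{DD} find periodic spiders for topological branched coverings without Levy cycles. Like them, we start by lifting an arbitrary spider; see \cite{BLMW} for a similar procedure with trees. We show that the truncated hyperbolic length of every leg satisfies $\ell(\gamma')\le\lambda\ell(\gamma)+C$ under lifting, with $\lambda<1$, and then apply the pigeonhole principle. Controlling legs by hyperbolic contraction is the idea of \cite{MB} for repelling points, and our estimate near infinity is of the type introduced in \cite{EL}. Cutting simple geodesics off at horocycles makes the dynamical type of the landing point irrelevant.

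The second part is amenability. In \cite{Rei22}, Schreier graphs are compared with line complexes, whose recurrence is known from the type problem. The criterion of \cite{Rei20} transfers recurrence to the boundary of the tree, analyzes the groups of germs, and invokes the theorem of Juschenko, Nekrashevych and de la Salle \cite{JNS}. We use none of these results. We take an invariant mean on the group acting on a deep level, and extend the elements of that group to the whole tree, choosing at random between two extensions at each vertex. The reduction to rooted and directed generators comes from \cite{Sid,BKN}; see also \cite{AAMV}, and \cite{Bri} for explicit F{\o}lner sets over finite alphabets. The estimate for product measures with slowly varying marginals is adapted from \cite[Section~2.3]{JNS}, and averaging means over random sets is a theme of \cite{JMMS}. To our knowledge, the random extension from a finite level is new. It also shows that the recurrence hypothesis of \cite{Rei20} can be deleted (Remark~\ref{rem:general}).

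\emph{Structure of the Paper.} Section~2 recalls spiders and iterated monodromy groups. In Section~3 we attach a dendroid automaton to a pullback of a spider. Section~4, which is purely group theoretic, constructs the invariant mean. In Section~5 we find a periodic spider and deduce both theorems. We quote only textbook facts on coverings, hyperbolic surfaces, isotopies of arcs and amenable groups.

\emph{Convention.} Entire functions are assumed to be neither constant nor affine. Groups act on the left, and the path $qp$ runs first through $p$ and then through $q$. All groups are discrete and all wreath products are restricted: $H\wr_X Q=(\bigoplus_X H)\rtimes Q$. Amenability passes to subgroups, quotients, extensions and directed unions, and hence to these wreath products.

\section{Spiders and iterated monodromy groups of entire functions}
Fix a post-singularly finite entire function $f$. This means that the union $P$ of the forward orbits of its critical and finite asymptotic values is finite. Put $\Omega=\C\setminus P$. Every iterate $F$ of $f$ satisfies $F^{-1}(\Omega)\subset\Omega$, and $F\colon F^{-1}(\Omega)\to\Omega$ is a covering \cite[Theorem~1.13]{Sch}. Over a Jordan domain meeting $P$ in a single point $a$, the map $F$ is conformally equivalent on each preimage component either to $z^d$ on the unit disk or to $\exp$ on the left half-plane, with $a$ corresponding to $0$ \cite[Theorems~5.10 and~5.11]{For}.

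\subsection{Iterated monodromy groups}
\begin{definition}[Monodromy groups]
For $t\in\Omega$, the group $\pi_1(\Omega,t)$ acts on $f^{-n}(t)$ by path lifting. Let $M_n$ be its image in $\Sym(f^{-n}(t))$. The \emph{monodromy group} of $f$ is $M_1$. The \emph{iterated monodromy group} $\IMG(f)$ is the image of $\pi_1(\Omega,t)$ in $\prod_n M_n$.
\end{definition}

Up to isomorphism these groups do not depend on $t$. The action on $f^{-n-1}(t)$ determines the action on $f^{-n}(t)$. So for every iterate $F$, the group $\IMG(f)$ acts faithfully on $\bigsqcup_n F^{-n}(t)$.

For a countable set $X$, let $X^*$ be the rooted tree of finite words over $X$. The \emph{section} $g|_v$ of $g\in\Aut(X^*)$ at a word $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. It satisfies $(gh)|_v=g|_{h(v)}\,h|_v$. A subgroup closed under sections is \emph{self-similar}. We say that $g$ has \emph{bounded activity} if the number of $v\in X^n$ with $g|_v\ne\Id$ is bounded independently of $n$. Such automorphisms form a group.

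The following is standard, see \cite[Chapter~5]{Nek05}.

\begin{lemma}[Wreath recursion]\label{lem:recursion}
Let $F$ be an iterate of $f$ and $X=F^{-1}(t)$. For each $x\in X$ choose a path $c_x$ in $\Omega$ from $t$ to $x$. Then the sets $F^{-n}(t)$ can be identified with $X^n$ so that each loop $g$ at $t$ acts by
\[
g(xv)=g(x)\,g|_x(v),\qquad g|_x=c_{g(x)}^{-1}\,g^x\,c_x,
\]
where $g^x$ is the $F$-lift of $g$ starting at $x$.
\end{lemma}
\begin{proof}
Identify the empty word with $t$. Once $v\in X^n$ is identified with a point, identify $xv$ with the end of the $F^n$-lift of $c_x$ starting at $v$. This is a bijection $X^{n+1}\to F^{-n-1}(t)$. The $F^n$-lift of $c_{g(x)}^{-1}g^xc_x$ starting at $v$ ends at $g|_x(v)$. Its middle part therefore runs from $xv$ to $g(x)\,g|_x(v)$, and this part is an $F^{n+1}$-lift of $g$.
\end{proof}

\subsection{Spiders}
\begin{definition}[Legs and spiders]
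A \emph{leg} at $a\in P$ is an arc in the Riemann sphere from $a$ to $\infty$ with interior in $\Omega$. Homotopies of legs fix the endpoints and keep the interior in $\Omega$. A \emph{spider} $\Spider=(\gamma_a)_{a\in P}$ has one leg at each point of $P$, and its legs are disjoint in $\C$.
\end{definition}

By the theorem of Epstein and Zieschang \cite[Theorem~A.5]{Bus}, two spiders with homotopic legs are \emph{isotopic}: one is carried to the other by a homeomorphism of the sphere that is isotopic to the identity relative to $P\cup\{\infty\}$.

Topologically, a spider is a family of disjoint parallel rays. So for $t\in\C\setminus\Spider$ we can draw a \emph{dual rose}. It consists of closed Jordan disks $D_a$, $a\in P$, which meet pairwise only in the common boundary point $t$. The disk $D_a$ contains $a$ in its interior, and its positively oriented boundary $g_a$ meets $\Spider$ in one point, where it crosses $\gamma_a$. The loops $g_a$ form the \emph{dual basis} of the free group $\pi_1(\Omega,t)$. Since $\C\setminus\Spider$ is simply connected, a loop at $t$ that misses $\Spider$ is trivial. For the same reason, a loop that meets $\Spider$ only once, crossing $\gamma_a$ in the same direction as $g_a$, is homotopic to $g_a$.

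Let $F$ be an iterate of $f$ and $a\in P$. Every leg at $F(a)$ has a lift which is a leg at $a$. Indeed, start the lift in the local model $z^d$ at $a$ and continue it by the covering property. It tends to $\infty$ because $F$ is bounded on bounded sets. Homotopies of legs lift in the same way.

\begin{definition}[Pullback]
A \emph{pullback} of $\Spider=(\gamma_a)_{a\in P}$ under $F$ is a family $\Spider'=(\gamma'_a)_{a\in P}$, where $\gamma'_a$ is a lift of $\gamma_{F(a)}$ at $a$.
\end{definition}

Two such lifts that meet in $\Omega$ coincide, so $\Spider'$ is a spider. Taking $m$ successive pullbacks under $f$ gives a pullback under $f^m$.

\section{Dendroid automata from pullback spiders}
\begin{definition}[Dendroid automaton, \cite{Nek09,Rei22}]
An \emph{automaton} with finite state set $A$ over $X$ assigns to each $a\in A$ a permutation $x\mapsto a(x)$ of $X$ and restrictions $a|_x\in A\sqcup\{\Id\}$. Its states act on $X^*$ by $a(xv)=a(x)\,a|_x(v)$, where $\Id$ acts trivially. They generate a self-similar group.

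The \emph{cycle diagram} is the $2$-complex with vertex set $X$, an edge from $x$ to $a(x)$ for each $(a,x)\in A\times X$, and a disk attached along each finite cycle of each $a\in A$. The automaton is \emph{dendroid} if the following hold.
\begin{itemize}
\item[(D1)] The cycle diagram is contractible.
\item[(D2)] Each $b\in A$ equals $a|_x$ for exactly one pair $(a,x)$.
\item[(D3)] A finite cycle of $a$ contains at most one $x$ with $a|_x\neq\Id$, and an infinite cycle contains none.
\end{itemize}
\end{definition}

By (D2) and induction, each $b\in A$ equals $a|_v$ for exactly one pair $(a,v)\in A\times X^n$. Thus a state has at most $|A|$ nontrivial sections on each level, and the generated group has bounded activity.

\begin{lemma}[The automaton of a pullback]\label{lem:pullback}
Let $\Spider'$ be a pullback of $\Spider$ under an iterate $F$. Let $(g_a)$ and $(g'_a)$ be dual bases for $\Spider$ and $\Spider'$, based at $t$ and $t'$. For $x\in X=F^{-1}(t)$, let $p_x$ be a path from $t'$ to $x$ in $\C\setminus\Spider'$. Then there is a dendroid automaton with state set $P$ over $X$ such that $a(x)=g_a(x)$ and
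\begin{equation}\label{eq:pullback}
p_{a(x)}^{-1}\,g_a^x\,p_x=g'_{a|_x}\quad\text{in }\pi_1(\Omega,t'),
\end{equation}
where $g'_{\Id}$ is the trivial loop. Moreover, $a|_x=b\in P$ implies $F(b)=a$.
\end{lemma}
\begin{proof}
The lift $g_a^x$ meets $F^{-1}(\Spider)$ exactly once, so it meets $\Spider'$ at most once. Put $a|_x=b$ if it crosses $\gamma'_b$, and $a|_x=\Id$ if it misses $\Spider'$. Since $F$ preserves orientation, a crossing of $\gamma'_b$ has the same direction as that of $g'_b$. This gives \eqref{eq:pullback}.

The components of $F^{-1}(D_a)$ correspond to the cycles of $g_a$ on $X$. By the local models, the lifts $g_a^x$ along a finite cycle bound a disk containing exactly one preimage of $a$. The lifts along an infinite cycle bound a half-plane containing none. So for $\Delta=\bigcup_a D_a$, the set $F^{-1}(\Delta)$ is the cycle diagram with a half-plane attached along each infinite cycle, and it deformation retracts onto the cycle diagram. The plane deformation retracts onto $\Delta$ by pushing the exterior of $\Delta$ onto $\partial\Delta$. This motion takes place in $\Omega$, so it lifts to a deformation retraction of $\C$ onto $F^{-1}(\Delta)$. This proves (D1).

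Let $b\in P$ and $a=F(b)$. The leg $\gamma'_b$ is mapped bijectively onto $\gamma_a$, which meets $\partial\Delta$ in one point, lying on $g_a$. Hence exactly one lifted loop crosses $\gamma'_b$. It is a lift of $g_a$, and it lies on the boundary of the disk component of $F^{-1}(D_a)$ containing $b$. Different points $b$ give different disks. This proves (D2), (D3) and the last assertion.
\end{proof}

\begin{lemma}[Finite levels]\label{lem:levels}
If $M_1$ is amenable, then so is every $M_n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pullback} with $F=f$ to any spider avoiding $t$. Use $c_x=p_xq$ in Lemma~\ref{lem:recursion}, where $q$ is a path in $\Omega$ from $t$ to $t'$. By \eqref{eq:pullback} and (D2), the loop $g_a|_x$ is trivial for all but finitely many $x$. So $M_{n+1}$ embeds in $M_n\wr_X M_1$, and the claim follows by induction.
\end{proof}

\section{Invariant means for rooted and directed automorphisms}
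In this section $X$ is any countable set.

\begin{definition}[Rooted and directed automorphisms]
An automorphism $s$ of $X^*$ is \emph{rooted} if $s|_y=\Id$ for all $y\in X$. For $x\in X$, it is \emph{$x$-directed} if $s|_x=s$ and $s|_y$ is rooted for all $y\in X\setminus\{x\}$. We allow $s(x)\neq x$.
\end{definition}

\begin{example}
The automaton of $(1-z)\exp z$ found in \cite{Rei22} has alphabet $X=\Z\cup\{*\}$ and states $g,h$. The state $g$ translates $\Z$ and fixes $*$, while $h$ exchanges $0$ and $*$. The only nontrivial restrictions are $g|_*=h$ and $h|_*=g$. Over the alphabet $X^2$, both states are directed along the letter $(*,*)$, and both move this letter.
\end{example}

\begin{theorem}[Amenability criterion]\label{thm:criterion}
Let $G\le\Aut(X^*)$ be generated by a finite set $T$ of automorphisms of bounded activity, each rooted or directed. If the image $G_n$ of $G$ in $\Sym(X^n)$ is amenable for every $n$, then $G$ is amenable.
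\end{theorem}

We may assume $\Id\notin T$. Let $Y\subset X$ be the finite set of all letters $x$ and $s(x)$, where $s\in T$ is $x$-directed. Let $c$ bound the number of nontrivial sections of any $s\in T$ on any level. Fix $N\ge3$.

\subsection{Extending from a finite level}
For $h\in\Aut(X^*)$, let $[h]$ be the rooted automorphism that acts on $X$ as $h$ does. For $x\in X$, let $[h]_x$ be the $x$-directed automorphism that acts on $X$ as $h$ does and has section $[h|_y]$ at each $y\ne x$. Both depend only on the action of $h$ on $X^2$, and $[\Id]=[\Id]_x=\Id$. We have
\begin{equation}\label{eq:truncation}
[hs]=[h]\,s\quad\text{if $s$ is rooted},\qquad
[hs]_x=[h]_{s(x)}\,s\quad\text{if $s$ is $x$-directed}.
\end{equation}
The first identity is immediate. In the second, the right side acts on $X$ as $hs$ does and is its own section at $x$. Its section at $y\ne x$ is $[h|_{s(y)}]\,s|_y=[(hs)|_y]$.

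For $g\in G$ and $R\subset X^N$, let $g_R\in\Aut(X^*)$ act on $X^N$ as $g$ does, with the following sections at $v\in X^N$:
\[
g_R|_v=\begin{cases}
[g|_v]_z&\text{if $v\in R$ and $z$ is the last letter of $v$},\\
{[g|_v]}&\text{if $v\notin R$}.
\end{cases}
\]
Then $g_R$ depends on $g$ only through its image in $G_{N+2}$. For fixed $g$, it depends on $R$ only through its intersection with the finite set $\{v\in X^N: g|_v\ne\Id\}$.

Call $R$ \emph{admissible} if it contains $y^N$ for all $y\in Y$, and every word in $R$ ends in three equal letters.

\begin{lemma}[Equivariance]\label{lem:equivariance}
If $R$ is admissible, then $(gs)_R=g_{s(R)}\,s$ for all $g\in G$ and $s\in T$.
\end{lemma}
\begin{proof}
Both sides act on $X^N$ as $gs$ does. We compare their sections at $v\in X^N$, writing $h=g|_{s(v)}$.
\begin{itemize}
\item Let $s$ be $x$-directed and $v=x^N$. Then $v\in R$, $s|_v=s$ and $s(v)=s(x)^N$. The two sections are $[hs]_x$ and $[h]_{s(x)}s$, which agree by \eqref{eq:truncation}.
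\item Let $v$ be any other word in $R$, with last letter $z$. If $s$ is $x$-directed, then a letter different from $x$ occurs among the first $N-2$ letters of $v$, because $v$ ends in $zzz$. So, whether $s$ is rooted or directed, its section at the prefix of $v$ of length $N-1$ is trivial. Hence $s|_v=\Id$ and $s(v)$ also ends in $z$. Both sections equal $[h]_z$.
\item Let $v\notin R$. Then $s|_v$ is rooted. The two sections are $[h\,s|_v]$ and $[h]\,s|_v$, which agree by \eqref{eq:truncation}.\qedhere
\end{itemize}
\end{proof}

\subsection{Random admissible sets}
\begin{lemma}[Almost invariance]\label{lem:random}
There are numbers $\varepsilon_N\to0$ and, for each $N\geq 3$, a random admissible set $R\subset X^N$ such that
\[
|\E\,\psi(s(R))-\E\,\psi(R)|\le\varepsilon_N\|\psi\|_\infty
\]
for every $s\in T$ and every real function $\psi$ of subsets of $X^N$ that depends only on their intersection with some finite set $V$.
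\end{lemma}
\begin{proof}
For $v\in X^N$, let $k(v)$ be the largest $j$ such that $v$ ends in $y^j$ for some $y\in Y$, with $k(v)=0$ if the last letter is not in $Y$. Put
\[
\theta(v)=\frac\pi2\cdot\frac{\max(k(v)-2,\,0)}{N-2}.
\]
Include each $v$ in $R$ independently with probability $\sin^2\theta(v)$. Then $R$ is almost surely admissible. Fix $s\in T$.

First, $|k(s(v))-k(v)|\le2$ for all $v$. This is clear if $s$ is rooted. If $s$ is $x$-directed and $v=x^N$, both values are $N$. Otherwise $v=x^nyu$ with $y\ne x$, and $s(v)=s(x)^ns(y)u'$ with $s(y)\ne s(x)$ and $u'=s|_y(u)$. The final constant runs of the two words lie within $yu$ and $s(y)u'$, and these suffixes differ at most in their first two letters.

Second, $k(s(v))\ne k(v)$ for at most $2c|Y|N$ words $v$. Indeed, for such a word there are $y\in Y$ and $1\le j\le N$ such that exactly one of $v$ and $s(v)$ ends in $y^j$. Write $v=uw$ with $|w|=j$. Then $s|_u\ne\Id$, and $w$ is $y^j$ or $(s|_u)^{-1}(y^j)$. This leaves at most $2c$ words for each pair $(y,j)$.

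Consequently the differences $\delta_v=\theta(v)-\theta(s^{-1}(v))$ satisfy
\[
\sum_{v\in X^N}\delta_v^2\le\sigma_N:=\frac{2\pi^2c|Y|N}{(N-2)^2},
\]
and $\sigma_N\to0$. The distributions of $R\cap V$ and $s(R)\cap V$ are the coordinatewise squares of the unit vectors
\[
\xi=\bigotimes_{v\in V}\bigl(\cos\theta(v),\,\sin\theta(v)\bigr),\qquad
\eta=\bigotimes_{v\in V}\bigl(\cos\theta(s^{-1}(v)),\,\sin\theta(s^{-1}(v))\bigr)
\]
in $\ell^2(\{0,1\}^V)$. Since $0\le\cos\delta_v\le1$,
\[
\|\xi-\eta\|_2^2=2-2\prod_{v\in V}\cos\delta_v\le2\sum_{v\in V}(1-\cos\delta_v)\le\sigma_N.
\]
By Cauchy--Schwarz, $\|\xi^2-\eta^2\|_1\le\|\xi+\eta\|_2\,\|\xi-\eta\|_2\le2\sqrt{\sigma_N}$. Take $\varepsilon_N=2\sqrt{\sigma_N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $m_N$ be a right invariant mean on $G_{N+2}$, and let $R$ be as in Lemma~\ref{lem:random}. Define a mean on the bounded functions $\phi$ on $\Aut(X^*)$ by
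\[
\mu_N(\phi)=\int_{G_{N+2}}\E\,\phi(g_R)\,dm_N(g).
\]
For each $g$ the expectation is a finite sum. For $s\in T$, invariance of $m_N$ and Lemma~\ref{lem:equivariance} give
\[
\mu_N(\phi)=\int\E\,\phi\bigl((gs)_R\bigr)\,dm_N(g)=\int\E\,\phi\bigl(g_{s(R)}\,s\bigr)\,dm_N(g).
\]
By Lemma~\ref{lem:random} with $\psi(R)=\phi(g_R\,s)$, this differs by at most $\varepsilon_N\|\phi\|_\infty$ from
\[
\int\E\,\phi(g_R\,s)\,dm_N(g)=\mu_N\bigl(\phi(\,\cdot\,s)\bigr).
\]
So a weak-$*$ cluster point of $(\mu_N)$ is a mean on $\Aut(X^*)$ that is invariant under right multiplication by $T$, hence by $G$. Choose a representative $h$ for each coset $hG$. Pushing the mean forward by the map $hg\mapsto g$ gives a right invariant mean on $G$.
\end{proof}

\begin{remark}[Recurrence is not needed]\label{rem:general}
Let $Q\le\Sym(X)$ be amenable. Consider the group of automorphisms of bounded activity that have finitely many distinct sections, all acting on $X$ through $Q$. It is shown to be amenable in \cite{Rei20} when $Q$ acts recurrently, and it is asked there whether this hypothesis can be weakened. In fact it can be omitted.

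It suffices to treat a subgroup $G$ generated by a finite set $T$ closed under sections. Each $G_n$ lies in an iterated wreath product of $Q$, so it is amenable. Consider the graph on $T\setminus\{\Id\}$ with an edge $s\to s|_x$ for each nontrivial section at a letter. By bounded activity, distinct cycles are disjoint and are not joined by a directed path \cite{Sid}. Let $k\ge|T|$ be a multiple of all cycle lengths. Then every $s|_v$ with $s\in T$ and $v\in X^k$ is rooted or directed over the alphabet $X^k$. These sections generate a subgroup $H\le G$, which is amenable by Theorem~\ref{thm:criterion}, and $G$ embeds in $H\wr_{X^k}G_k$.
\end{remark}

\section{Periodic spiders by hyperbolic contraction}
We return to the function $f$. Until Lemma~\ref{lem:periodic} we assume $|P|\ge2$, so that $\Omega$ carries a hyperbolic metric $\rho(z)|dz|$.

\begin{lemma}[Uniform contraction]\label{lem:contraction}
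For every compact set $K\subset\Omega$ there is $\lambda\in(0,1)$ such that each $f$-lift of a path in $K$ of hyperbolic length $L$ has hyperbolic length at most $\lambda L$.
\end{lemma}
\begin{proof}
The domain $f^{-1}(\Omega)$ is strictly smaller than $\Omega$. For transcendental $f$ this follows from Picard's theorem, and for a polynomial of degree $d$ from $|f^{-1}(P)|\ge d|P|-(d-1)>|P|$. Its hyperbolic density is $\rho(f(z))|f'(z)|$. By the Schwarz--Pick lemma, the continuous function
\[
\kappa(z)=\frac{\rho(z)}{\rho(f(z))\,|f'(z)|}
\]
is less than $1$ on $f^{-1}(\Omega)$. As $f^{-1}(K)$ is closed in $\C$, it remains to show that $\kappa(z)\to0$ when $z\to\infty$ in $f^{-1}(K)$.

Let $\delta$ be the Euclidean distance from $K$ to $P$. For $z\in f^{-1}(K)$, the branch of $f^{-1}$ taking $f(z)$ to $z$ is univalent on the disk of radius $\delta$ about $f(z)$, and it omits $P$. Koebe's one-quarter theorem gives $\delta/|f'(z)|\le4\dist(z,P)=O(|z|)$. Comparison with the exterior of a large disk gives $\rho(z)=O(1/(|z|\log|z|))$. Finally, $\rho$ has a positive lower bound on $K$. Hence $\kappa(z)=O(1/\log|z|)$.
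\end{proof}

We recall some standard geometry of cusps; see \cite[Section~4.4]{Bus} and \cite[Section~1.2]{FM}. For $p\in P\cup\{\infty\}$, uniformize $\Omega$ by the upper half-plane so that a simple loop around $p$ corresponds to $w\mapsto w+1$. For $r\ge0$ let $H_p(r)$ be the image of the horoball $\{\operatorname{Im}w>e^r\}$. These sets are punctured disks about $p$. They are disjoint for different $p$ and shrink to $p$ as $r\to\infty$. The set $K_r=\Omega\setminus\bigcup_pH_p(r)$ is compact.

Every leg is homotopic to a unique complete geodesic, which is again a leg. A geodesic leg meets $\bigcup_p H_p(0)$ only in its two ends, since a semicircle that reaches height $1$ crosses its translate by $1$.

\begin{definition}[Truncated length]
For a leg $\gamma$, let $\ell(\gamma)$ be the length of the segment in which the geodesic homotopic to $\gamma$ meets $K_0$.
\end{definition}

This geodesic meets $K_r$ in a segment of length $\ell(\gamma)+2r$. If $\gamma$ is a leg at $a$, then a lift of $\gamma$ to the universal cover starts in a horoball over $H_a(0)$ and ends in a horoball over $H_\infty(0)$, and $\ell(\gamma)$ is the distance between these horoballs. The horoballs form a locally finite family, and the boundary of each is compact modulo its stabilizer. So for every $L$, only finitely many homotopy classes of legs satisfy $\ell\le L$.

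\begin{lemma}[Lifting shortens long legs]\label{lem:legs}
There are $\lambda\in(0,1)$ and $C>0$ with the following property. If $a\in P$, $\gamma$ is a leg at $f(a)$, and $\gamma'$ is an $f$-lift of $\gamma$ at $a$, then $\ell(\gamma')\le\lambda\ell(\gamma)+C$.
\end{lemma}
\begin{proof}
Choose $r$ so large that the following hold.
\begin{itemize}
\item The set $H_\infty(r)$ misses the compact set $f(\C\setminus H_\infty(0))$. Thus $f^{-1}(H_\infty(r))\subset H_\infty(0)$.
\item For each $a\in P$, the component of $f^{-1}\bigl(H_{f(a)}(r)\cup\{f(a)\}\bigr)$ containing $a$ lies in $H_a(0)\cup\{a\}$. This is possible by the local model $z^d$.
\end{itemize}
Take $\lambda$ from Lemma~\ref{lem:contraction} for $K=K_r$. Since homotopies of legs lift, we may assume that $\gamma$ is geodesic. It consists of an end in $H_{f(a)}(r)$, a segment in $K_r$ of length $\ell(\gamma)+2r$, and an end in $H_\infty(r)$. So $\gamma'$ consists of an end in $H_a(0)$, a path of length at most $\lambda(\ell(\gamma)+2r)$, and an end in $H_\infty(0)$. In the universal cover, the middle path joins the two horoballs whose distance is $\ell(\gamma')$. Hence $\ell(\gamma')\le\lambda(\ell(\gamma)+2r)$.
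\end{proof}

\begin{lemma}[Periodic spiders]\label{lem:periodic}
For every post-singularly finite entire function $f$ there are an iterate $F$ and a spider $\Spider$ such that $F\circ F=F$ on $P$ and some pullback of $\Spider$ under $F$ is isotopic to $\Spider$.
\end{lemma}
\begin{proof}
Start with any spider $\Spider_0$, and let $\Spider_{n+1}$ be any pullback of $\Spider_n$ under $f$. If $|P|=1$, all legs are homotopic. Otherwise, choose $L\ge C/(1-\lambda)$ bounding the truncated lengths of the legs of $\Spider_0$. By Lemma~\ref{lem:legs} and induction, the same bound holds for every $\Spider_n$. In both cases the legs of the $\Spider_n$ lie in finitely many homotopy classes, so the $\Spider_n$ lie in finitely many isotopy classes.

As $P$ is finite, there is $k\ge1$ with $f^{2k}=f^k$ on $P$. Choose $i<j$ such that $\Spider_{ik}$ and $\Spider_{jk}$ are isotopic. Then $\Spider=\Spider_{ik}$ and $F=f^{(j-i)k}$ are as required.
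\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $F$, $\Spider$ and its pullback $\Spider'$ from Lemma~\ref{lem:periodic}. Let $(h_u)_{0\le u\le1}$ be an isotopy relative to $P\cup\{\infty\}$, starting at the identity, with $h_1(\Spider)=\Spider'$. Choose a dual basis $(g_a)$ for $\Spider$ at a point $t$. The loops $g'_a=h_1\circ g_a$ form a dual basis for $\Spider'$ at $t'=h_1(t)$. The path $q(u)=h_u(t)$ satisfies $q^{-1}g'_aq=g_a$ in $\pi_1(\Omega,t)$.

Consider the dendroid automaton of Lemma~\ref{lem:pullback}, and use $c_x=p_xq$ in Lemma~\ref{lem:recursion}. By \eqref{eq:pullback},
\[
g_a|_x=q^{-1}g'_{a|_x}\,q=g_{a|_x},
\]
where $g_{\Id}$ is trivial. So $g_a$ acts on $\bigsqcup_nF^{-n}(t)=X^*$ exactly as the state $a$ does. Hence this automaton generates $\IMG(f)$. As noted in Section~3, the group then has bounded activity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
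The group $M_1$ is a quotient of $\IMG(f)$, which gives one implication. Suppose that $M_1$ is amenable, and consider the automaton just constructed, with $F=f^m$. The image of $\IMG(f)$ in $\Sym(X^n)$ is $M_{mn}$, which is amenable by Lemma~\ref{lem:levels}.

By Lemma~\ref{lem:pullback}, the restrictions of a state $a$ other than $\Id$ are the points $b\in P$ with $F(b)=a$, each occurring once. Since $F\circ F=F$ on $P$, every point of $F(P)$ is fixed. So if $F(a)\ne a$, there is no such $b$, and $a$ is rooted. If $F(a)=a$, then $a|_x=a$ for one letter $x$. Every other restriction of $a$ is $\Id$ or a point $b$ with $F(b)=a\neq b$, and is therefore rooted. So $a$ is $x$-directed. By Theorem~\ref{thm:criterion}, the group $\IMG(f)$ is amenable.
\end{proof}

\end{document}
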